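# A short proof of the Jing–León theorem on fractional backward doubly stochastic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing and León proved that a semilinear backward doubly stochastic equation, driven by a fractional Brownian motion with $H<1/2$, is equivalent to a pathwise BSDE and has a unique solution. They also proved that it yields the unique stochastic viscosity solution of the associated SPDE. We give a short proof of both results. After a Fourier transform in the fractional noise, the equivalence is the product rule for a deterministic integrating factor. Continuity of the SPDE solution is read off from a formula.

## 1. Known results and what is new

Let $B$ be a fractional Brownian motion with Hurst parameter $H\in(0,1/2)$, and let $W$ be an independent $d$-dimensional Brownian motion. Consider
$$Y_t=\xi+\int_0^t f(s,Y_s,Z_s)\,ds-\int_0^tZ_s\downarrow dW_s+\int_0^t\gamma_sY_s\,dB_s,\qquad t\in[0,T].\tag{1}$$
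The $W$-integral is a backward Itô integral. The $B$-integral is the extended divergence of Cheridito–Nualart and León–Nualart [CN, LN].

Jing and León [JL] solved (1) by Buckdahn's Girsanov transformation [Bu] and deduced a Feynman–Kac formula. Theirs is the only proof of these results that I know. Buckdahn and Jing [BuJ] later applied the same transformation to a control problem, and Jing [J] treated $H>1/2$ with a different integral.

The contribution of this paper is a simpler proof. It keeps the transformation and replaces the three long arguments of [JL], which we cite by its arXiv numbering.

| Step | In [JL] | Here |
|---|---|---|
| (1) is equivalent to a BSDE | Two separate duality computations, using second-order Malliavin derivatives $D^BD^B$ and $D^WD^B$ (Theorem 3.9) | One reversible use of the product rule (Proposition 3) |
| Solving the BSDE | Energy estimates and a family of enlarged filtrations (Theorem 3.7) | The classical solution is continuous in a frozen path (Lemma 4) |
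| Continuity of the SPDE solution | $L^p$ estimates, singular-kernel estimates, and a bound on $\sup_s\lvert\widehat Z_s\rvert$ from differentiating the BSDE (Lemmas 4.2, 4.4, 4.14–4.16) | Formula (12) |

No result of [JL] is used. The proof also gives two improvements.

* Uniqueness holds among all square-integrable solutions, without exponential weights.
* Only the stated hypothesis (H1) on $\gamma$ is needed. The proof in [JL] rests on their Lemma 2.4, which imposes additional $L^p$ conditions with $p>1/H$.

One side claim of [JL], about the growth of the SPDE solution, is false. It is corrected in the final remark.

**Credit for ideas.** Testing Skorohod integrals against exponentials is the $S$-transform method of white noise analysis; see [Be] and, for the extended divergence, [BV, §2]. We use imaginary exponentials, which are bounded and are already admissible test variables, and we transform in $B$ only. Lemma 2(b) is a form of Gjessing's lemma, a standard tool for quasilinear Wick equations [HØUZ]. Regarding a solution as a continuous function of the driving path goes back to Doss and Sussmann; for BSDEs see [DF].

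## 2. Setting and statements

### The noise

The space is $\Omega=\Omega'\times\Omega''$, a product of canonical Wiener spaces with coordinate processes $W^0$ and $W$. The partial expectations are $E'$ and $E''$. The process $B$ is the usual Volterra transform of $W^0$.

Let $\mathcal H$ be the completion of the step functions for $\langle 1_{[0,s]},1_{[0,t]}\rangle_{\mathcal H}=E[B_sB_t]$. We recall the standard framework [N, Ch. 5; LN].

* $\mathcal H$ is continuously embedded in $L^2(0,T)$.
* $B(\varphi)=\int_0^T\mathcal K\varphi\,dW^0$ for an isometry $\mathcal K:\mathcal H\to L^2(0,T)$. If $\varphi$ vanishes on $(t,T]$, so does $\mathcal K\varphi$.
* $B$ and $W^0$ generate the same completed filtration $(\mathcal F^B_t)$.
* The domain $\mathcal D$ of $Q=\mathcal K^*\mathcal K$ is a dense subspace of $\mathcal H$. For $\varphi\in\mathcal D$ and $g\in\mathcal H$, we have $\langle\varphi,g\rangle_{\mathcal H}=\int_0^T Q\varphi(s)\,g(s)\,ds$.

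A test variable has the form
$$F=\theta(N),\qquad N=(B(\varphi_1),\dots,B(\varphi_n),W(\psi_1),\dots,W(\psi_m)).$$
Here $\varphi_j\in\mathcal D$, $\psi_j\in C([0,T];\mathbb R^d)$, and $\theta$ is smooth with all derivatives of polynomial growth. For $h\in L^2(\Omega\times[0,T])$ and $X\in L^2(\Omega)$, one writes $h\in\operatorname{Dom}\delta$ and $\delta(h)=X$ if
$$E[FX]=\sum_{j=1}^nE\Big[\partial_j\theta(N)\int_0^TQ\varphi_j(s)\,h_s\,ds\Big]\tag{2}$$
for all test variables. The last term of (1) is $\delta(\gamma Y1_{[0,t]})$.

### Hypotheses and transformation

We keep the labels of [JL]. Let $\mathcal F^W_{t,T}$ be the completed $\sigma$-field generated by the increments of $W$ on $[t,T]$.

**(H1)** $g_t:=\gamma1_{[0,t]}\in\mathcal H$ for every $t\in[0,T]$.

**(H3)** $\xi\in L^2(\Omega'')$. The function $f:\Omega''\times[0,T]\times\mathbb R\times\mathbb R^d\to\mathbb R$ is measurable and $L$-Lipschitz in $(y,z)$. Each $f(t,y,z)$ is $\mathcal F^W_{t,T}$-measurable, and $f(\cdot,0,0)\in L^2(\Omega''\times[0,T])$.

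Put
$$G_t=B(g_t),\quad R(s,t)=\langle g_s,g_t\rangle_{\mathcal H},\quad I=\sup_t|G_t|,\quad \varepsilon_t=e^{G_t-R(t,t)/2},\quad \ell_t=G_t+\tfrac12R(t,t).$$
A continuous version of $G$ is fixed in Section 3. Let $T_t$ and $A_t$ be the shifts $\omega'\mapsto\omega'\pm\int_0^\cdot\mathcal Kg_t(r)\,dr$, with $+$ for $T_t$. Then $e^{\ell_t}=\varepsilon_t\circ T_t$. Define
$$U_tX=\varepsilon_t\,(X\circ A_t),\qquad\text{so that}\qquad U_t^{-1}X=e^{-\ell_t}(X\circ T_t).$$
For processes, $(UX)_t=U_tX_t$. For $w\in C[0,T]$ let
$$f^w(s,y,z)=e^{-w_s}f(s,e^{w_s}y,e^{w_s}z).$$
The pathwise BSDE of [JL] is
$$\widehat Y_t=\xi+\int_0^tf^{\ell}(s,\widehat Y_s,\widehat Z_s)\,ds-\int_0^t\widehat Z_s\downarrow dW_s.\tag{3}$$

### Spaces

We suppress the dimension of the values and complexify when needed. Let $V=L^2(\Omega'')$. Let $\mathbb M\subset L^2(\Omega''\times[0,T])$ and $\mathbb S\subset L^2(\Omega'';C[0,T])$ be the subspaces of $(\mathcal F^W_{t,T})$-adapted processes.

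The square-integrable processes adapted to $\mathcal F^W_{t,T}\vee\mathcal F^B_T$ form the space $L^2_{\mathbb H}=L^2(\Omega';\mathbb M)$. On it, the backward integral can be computed with $\omega'$ fixed: this is clear for products and extends by isometry. The same rule defines the integral on $L^1(\Omega';\mathbb M)$.

The space $L^{2,*}_{\mathbb G}\subset L^2_{\mathbb H}$ consists of the processes adapted to $\mathcal G_t=\mathcal F^W_{t,T}\vee\mathcal F^B_t$ such that
$$E\Big[e^{pI}\int_0^T|X_t|^2dt\Big]<\infty\quad\text{for all }p\ge1.$$

Equations are required to hold almost surely for each $t$. For (1), this includes $\gamma Y1_{[0,t]}\in\operatorname{Dom}\delta$.

**Theorem A** (contains [JL, Theorems 3.7 and 3.9, Corollaries 3.8 and 3.10]). *Assume (H1) and (H3).*

*(a) For each fixed $\omega'$, equation (3) has a unique solution in $\mathbb M$. These solutions form a pair $(\widehat Y,\widehat Z)\in L^{2,*}_{\mathbb G}$, which is the only solution of (3) in $L^1(\Omega';\mathbb M)$. Moreover*
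$$E''\Big[\sup_t|\widehat Y_t|^2+\int_0^T|\widehat Z_t|^2dt\Big]\le Ce^{2I}.\tag{4}$$

*(b) $U$ is a bijection of $L^{2,*}_{\mathbb G}$. A pair $(Y,Z)\in L^2_{\mathbb H}$ solves (1) if and only if $U^{-1}(Y,Z)$ solves (3).*

*Consequently, $U(\widehat Y,\widehat Z)\in L^{2,*}_{\mathbb G}$ solves (1) and is the only solution in $L^2_{\mathbb H}$.*

### The SPDE

**(H4)** The maps $b:\mathbb R^d\to\mathbb R^d$, $\sigma:\mathbb R^d\to\mathbb R^{d\times d}$ and $\Phi:\mathbb R^d\to\mathbb R$ are Lipschitz. The function $f(t,x,y,z)$ is deterministic, continuous, and $L$-Lipschitz in $(x,y,z)$.

Let
$$X^{t,x}_s=x+\int_s^tb(X^{t,x}_r)\,dr+\int_s^t\sigma(X^{t,x}_r)\downarrow dW_r\quad(s\le t),\qquad X_s^{t,x}=x\quad(s>t).$$
Let $(Y^{t,x},Z^{t,x})$ solve (1) with $\xi=\Phi(X_0^{t,x})$ and driver $f(s,X^{t,x}_s,y,z)$. The proof of Theorem A works on every initial interval, so it does not matter whether we solve on $[0,t]$ or on $[0,T]$.

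Write $\mathcal L=\frac12\operatorname{tr}(\sigma\sigma^*D^2)+b\cdot\nabla$. Consider the following equations, both with initial value $\Phi$:
$$du=[\mathcal Lu+f(t,x,u,\nabla u\,\sigma)]\,dt+\gamma_tu\,dB_t,\tag{5}$$
$$\partial_tv=\mathcal Lv+f^w(t,x,v,\nabla v\,\sigma).\tag{$P_w$}$$
In $f^w$, the variable $x$ is not rescaled. As in [JL, Definition 4.17], a continuous random field $u$ on $\Omega'$ is a *stochastic viscosity solution* of (5) if $(t,x)\mapsto U_t^{-1}u(t,x)$ is almost surely a continuous viscosity solution of $(P_\ell)$.

**Theorem B** (cf. [JL, Theorems 4.9 and 4.18]). *Assume (H1) and (H4).*

*(a) $\widehat Y_t^{t,x}$ has a version which, for each $\omega'$, is the unique continuous viscosity solution of $(P_\ell)$ of polynomial growth.*

*(b) $Y^{t,x}_t$ has a continuous version $u$ which is a stochastic viscosity solution of (5). It satisfies $|u(t,x)|\le Ce^{2I}(1+|x|)$.*

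*(c) Let $\tilde u$ be a stochastic viscosity solution with $|\tilde u(t,x)|\le Ce^{kI}(1+|x|^k)$ for some constants $C,k\ge1$. Then $\tilde u$ is indistinguishable from $u$.*

The uniqueness class of [JL] is the case $k=1$.

### Classical results used

We use the theorems of Cameron–Martin, Girsanov, Kolmogorov and Fernique, and the four facts below. The first three involve no fractional noise and are also used in [JL]. They take their usual form under the time reversal $s\mapsto T-s$.

**(F1)** [PP; EPQ, §2]. If $(\xi_j,f_j)$ satisfy (H3), the equation $y_t=\xi_j+\int_0^tf_j(s,y_s,z_s)ds-\int_0^tz_s\downarrow dW_s$ has a unique solution $(y^j,z^j)$ in $\mathbb M$, on $[0,T]$ and on each initial interval. Moreover $y^j\in\mathbb S$, and
$$\|y^1-y^2\|_{\mathbb S}+\|z^1-z^2\|_{\mathbb M}\le C_{L,T}\big(\|\xi_1-\xi_2\|_V+\|(f_1-f_2)(\cdot,y^2,z^2)\|_{\mathbb M}\big).$$

**(F2)** [EPQ, §4]. Under (H4), the map $(t,x)\mapsto X^{t,x}\in\mathbb S$ is continuous, and $\|X^{t,x}\|_{\mathbb S}\le C(1+|x|)$. Let $y^{t,x}$ be the solution in (F1) for the data $\Phi(X_0^{t,x})$ and $f(s,X_s^{t,x},\cdot,\cdot)$. Then $v(t,x)=y_t^{t,x}$ is deterministic, and $y_s^{t,x}=v(s,X_s^{t,x})$ for $s\le t$.

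**(F3)** [BBP, Theorem 3.5]. Under (H4), the deterministic equation $(P_0)$ has at most one continuous viscosity solution of polynomial growth.

**(F4)** For an interval $J$ put
$$[\varphi]_J^2=\iint_{J\times J}|\varphi(r)-\varphi(r')|^2\,|r-r'|^{2H-2}\,dr\,dr'.$$
This defines the Sobolev seminorm of order $\frac12-H\in(0,\frac12)$. For compactly supported $\varphi$,
$$\|\varphi\|_{L^{1/H}(\mathbb R)}\le C[\varphi]_{\mathbb R},\qquad [\varphi1_{(0,1)}]^2_{\mathbb R}\le C\Big([\varphi]^2_{(0,1)}+\int_0^1\varphi^2\Big).$$
These are the Sobolev inequality [DPV, Theorem 6.5] and the boundedness of extension by zero [LM, Ch. 1, Theorem 11.4].

## 3. The process $G$ and the shifts

**Lemma 1.** *The map $t\mapsto g_t\in\mathcal H$ is continuous, $G$ has a continuous version, and $Ee^{pI}<\infty$ for all $p$.*

Identity (6) below is known [BaJ]. For related results on such Wiener integrals, see [JV].

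*Proof.* For $\varphi\in\mathcal H$, extended by zero,
$$\|\varphi\|_{\mathcal H}^2=\tfrac12H(1-2H)\,[\varphi]_{\mathbb R}^2.\tag{6}$$
Indeed, both sides equal $(t-s)^{2H}$ when $\varphi=1_{(s,t]}$. Polarization gives (6) for step functions, and density gives it in general. In particular $[\gamma]_{\mathbb R}<\infty$, and $\gamma\in L^{1/H}$ by (F4). Hence
$$\kappa(t)=t+[\gamma]^2_{(0,t)}+\int_0^t|\gamma|^{1/H}$$
is finite, continuous and strictly increasing.

Rescale the second inequality of (F4) to $(s,t)$ and apply Hölder's inequality:
$$\begin{aligned}\|g_t-g_s\|_{\mathcal H}^2&\le C\Big([\gamma]^2_{(s,t)}+(t-s)^{2H-1}\int_s^t\gamma^2\Big)\\&\le C\Big([\gamma]^2_{(s,t)}+\Big(\int_s^t|\gamma|^{1/H}\Big)^{2H}\Big)\le C'\big(\kappa(t)-\kappa(s)\big)^{2H}.\end{aligned}$$
The last step uses $[\gamma]^2_{(s,t)}\le[\gamma]^2_{(0,t)}-[\gamma]^2_{(0,s)}$ and $2H<1$. Kolmogorov's criterion now applies to the Gaussian process $G\circ\kappa^{-1}$. Fernique's theorem gives the exponential moments. ∎

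**Choice of version.** For rational $s$, take step functions $k_{s,n}$ with $\|k_{s,n}-\mathcal Kg_s\|_{L^2}\le2^{-n}$. Restrict $\Omega'$ to those $\omega'$ for which all the limits $\lim_n\int k_{s,n}\,d\omega'$ exist and extend to a continuous function $s\mapsto G_s(\omega')$. This set has full measure by Lemma 1.

The shifts $T_t$ and $A_t$ add the continuous function $\pm R(\cdot,t)$ to these limits. So they preserve the set, and for all $t$ and all remaining $\omega'$,
$$G\circ T_t=G+R(\cdot,t),\qquad G\circ A_t=G-R(\cdot,t).\tag{7}$$

**Bounds for $U$.** The Cameron–Martin formula reads
$$E'[F\,U_tX]=E'[(F\circ T_t)\,X].\tag{8}$$
It gives $E[e^{pI}|U_tX|^2]=E[e^{p\,I\circ T_t+\ell_t}|X|^2]$. With $\rho=\max|R|$, we have $|I\circ T_t-I|\le\rho$ and $\|\ell\|_\infty\le I+\rho$. Thus, for $p\ge0$ and uniformly in $t$,
$$c_p^{-1}E[e^{(p-1)I}|X|^2]\le E[e^{pI}|U_tX|^2]\le c_pE[e^{(p+1)I}|X|^2].\tag{9}$$

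The shifts are deterministic, are continuous in $t$, and preserve null sets. Also, $G_t$ is $\mathcal F_t^B$-measurable. So $U$ and $U^{-1}$ preserve joint measurability and both kinds of adaptedness. By (9), $U$ is a bijection of $L^{2,*}_{\mathbb G}$. By (9) with $p=0$, Cauchy–Schwarz and $Ee^I<\infty$,
$$U_t^{-1}L^2(\Omega)\subset L^1(\Omega';V),\qquad U^{-1}L^2_{\mathbb H}\subset L^1(\Omega';\mathbb M).\tag{10}$$

## 4. The integrating factor

For $\varphi\in\mathcal D$, and $X$ in $L^1(\Omega';V)$ or $L^1(\Omega';\mathbb M)$, define the Bochner integral
$$S_\varphi X=E'\big[e^{iB(\varphi)}X\big].$$

**Lemma 2.** *Let $X\in L^1(\Omega';V)$.*

*(a) If $S_\varphi X=0$ for all $\varphi\in\mathcal D$, then $X=0$.*

*(b) $S_\varphi U_tX=\exp\big(i\int_0^t\gamma_s\,Q\varphi(s)\,ds\big)\,S_\varphi X$.*

*(c) Let $X\in L^2(\Omega)$ and $h\in L^2(\Omega\times[0,T])$. Then $h\in\operatorname{Dom}\delta$ and $\delta(h)=X$ if and only if*
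$$S_\varphi X=i\int_0^TQ\varphi(s)\,S_\varphi h_s\,ds\quad\text{for all }\varphi\in\mathcal D.$$

*Proof.* (a) Pairing with elements of the separable space $V$ reduces the claim to scalar $X$. Since $\mathcal D$ is a vector space, uniqueness of Fourier transforms gives $E'[X\mid B(\varphi_1),\dots,B(\varphi_n)]=0$ for all $\varphi_j\in\mathcal D$. Take $(\varphi_j)$ dense in $\mathcal H$ and let $n\to\infty$.

(b) Apply (8), using $B(\varphi)\circ T_t=B(\varphi)+\langle\varphi,g_t\rangle_{\mathcal H}$.

(c) The variables $e^{iW(\psi)}$ are total in $V$. So the displayed condition is equivalent to (2) for all $F=e^{iB(\varphi)+iW(\psi)}$, that is, for every $N$ and every $\theta(x)=e^{i\lambda\cdot x}$. By Fourier inversion and Fubini, (2) then holds for $\theta\in C_c^\infty$. For general $\theta$, apply this to $\theta(x)\eta(x/k)$, where $\eta\in C_c^\infty$ equals $1$ near $0$. Then let $k\to\infty$, using dominated convergence. ∎

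**Proposition 3.** *Let $\xi\in V$ and $Y,Z,D\in L^2_{\mathbb H}$. Suppose that $\gamma Y\in L^2(\Omega\times[0,T])$ and that $Y_t\in L^2(\Omega)$ for every $t$. The following are equivalent.*

*(i) For all $t$, $\gamma Y1_{[0,t]}\in\operatorname{Dom}\delta$ and*
$$Y_t=\xi+\int_0^tD_s\,ds-\int_0^tZ_s\downarrow dW_s+\delta(\gamma Y1_{[0,t]}).$$

*(ii) For all $t$,*
$$U_t^{-1}Y_t=\xi+\int_0^tU_s^{-1}D_s\,ds-\int_0^tU_s^{-1}Z_s\downarrow dW_s.$$

*Proof.* For $\varphi\in\mathcal D$ write $S=S_\varphi$, $a=i\gamma\,Q\varphi\in L^1(0,T)$, and $m_t=\exp(-\int_0^ta_s\,ds)$. The integrals $\int_0^t\cdot\,ds$ and $\int_0^t\cdot\downarrow dW_s$ are bounded linear maps $\mathbb M\to V$, so they commute with $S$.

By Lemma 2(c), statement (i) holds if and only if, for all $\varphi$ and $t$,
$$SY_t=S\xi+\int_0^t(SD_s+a_s\,SY_s)\,ds-\int_0^tSZ_s\downarrow dW_s.$$
By (10) and Lemma 2(a,b), statement (ii) holds if and only if, for all $\varphi$ and $t$,
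$$m_t\,SY_t=S\xi+\int_0^tm_s\,SD_s\,ds-\int_0^tm_s\,SZ_s\downarrow dW_s.$$
The function $m$ is deterministic, absolutely continuous and nowhere zero, with $m_0=1$ and $m'=-am$. The product rule with $m$ turns the first equation into the second. The product rule with $1/m$ turns the second into the first. ∎

For the stochastic term, this product rule is just Fubini's theorem: for $z\in\mathbb M$,
$$\int_0^tm_s'\Big(\int_0^sz_r\downarrow dW_r\Big)ds=\int_0^t(m_t-m_r)z_r\downarrow dW_r.$$

## 5. Proof of Theorem A

For every deterministic $w\in C[0,T]$, the driver $f^w$ satisfies (H3) with the same constant $L$. Let $(y^w,z^w)$ be the solution given by (F1) for $(\xi,f^w)$.

**Lemma 4.** *The map $w\mapsto(y^w,z^w)\in\mathbb S\times\mathbb M$ is continuous. The restriction of $(y^w,z^w)$ to $[0,t]$ depends only on $w|_{[0,t]}$. Moreover*
$$\|y^w\|_{\mathbb S}+\|z^w\|_{\mathbb M}\le C_{L,T}\big(\|\xi\|_V+e^{\|w\|_\infty}\|f(\cdot,0,0)\|_{\mathbb M}\big).\tag{11}$$

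*Proof.* For fixed $(y,z)\in\mathbb M$, the map $w\mapsto e^{-w}f(\cdot,e^wy,e^wz)\in\mathbb M$ is continuous, because $f$ is Lipschitz. The estimate in (F1) therefore gives continuity. Comparison with zero data gives (11). The remaining claim is uniqueness on $[0,t]$. ∎

*Proof of Theorem A(a).* Set $(\widehat Y,\widehat Z)(\omega',\cdot)=(y^{\ell(\omega')},z^{\ell(\omega')})$. This is the unique solution of (3) at $\omega'$. By Lemma 4 it is a measurable map from $\Omega'$ to the separable space $\mathbb S\times\mathbb M$, so it has a jointly measurable representative. Estimate (4) follows from (11).

The restriction of this map to $[0,t]$ is $\mathcal F_t^B$-measurable. Also, $\widehat Z_t=\lim_n n\int_{t-1/n}^t\widehat Z_s\,ds$ in $L^2(\Omega)$ for a.e. $t$. Hence $\widehat Y_t$, and $\widehat Z_t$ for a.e. $t$, are $\mathcal F^B_t$-measurable maps into $V$. Their values lie in $L^2(\mathcal F^W_{t,T})$, so they are $\mathcal G_t$-measurable. By (4) and Lemma 1, the pair lies in $L^{2,*}_{\mathbb G}$.

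By Fubini and (F1), any solution of (3) in $L^1(\Omega';\mathbb M)$ agrees with this pair $dt\otimes P$-a.e. Equation (3) then shows that the first components agree almost surely for each $t$. ∎

*Proof of Theorem A(b).* The bijection was established in Section 3. Let $(Y,Z)\in L^2_{\mathbb H}$ and put $D_s=f(s,Y_s,Z_s)$, so that $D\in L^2_{\mathbb H}$. Since $f$ does not depend on $\omega'$,
$$U_s^{-1}D_s=f^\ell(s,U_s^{-1}Y_s,U_s^{-1}Z_s).$$
Thus (i) and (ii) of Proposition 3 are equations (1) and (3). It remains to check the integrability assumptions of that proposition.

If $(Y,Z)$ solves (1), they hold by the definition of $\delta$. If $U^{-1}(Y,Z)$ solves (3), it equals $(\widehat Y,\widehat Z)$ by (10) and part (a). Then (9) and (4) give
$$\sup_tE|Y_t|^2\le CEe^{3I}<\infty.$$
This suffices, since $\gamma\in L^2(0,T)$. ∎

## 6. Proof of Theorem B

Let $(y^{w,t,x},z^{w,t,x})$ be the solution in (F1) for the data $\Phi(X_0^{t,x})$ and $f^w(s,X_s^{t,x},\cdot,\cdot)$. Each $f^w$ satisfies (H4), with a Lipschitz constant in $x$ that depends on $w$. So by (F2),
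$$v(w;t,x):=y_t^{w,t,x}$$
is deterministic.

Since $X^{t,x}\in\mathbb S$ is continuous in $(t,x)$, the proof of Lemma 4 shows that $(w,t,x)\mapsto y^{w,t,x}\in\mathbb S$ is continuous. The map $(t,y)\mapsto E''y_t$ is continuous on $[0,T]\times\mathbb S$. Hence **$v$ is jointly continuous in $(w,t,x)$**. By (11),
$$|v(w;t,x)|\le Ce^{\|w\|_\infty}(1+|x|).$$

*Proof of (a).* By construction, $\widehat Y_t^{t,x}=v(\ell;t,x)$ almost surely. In view of (F3), it suffices to show that $v=v(w;\cdot,\cdot)$ is a viscosity solution of $(P_w)$ for each fixed $w$. This is the classical Pardoux–Peng formula. For completeness we include the usual argument (cf. [P]).

Clearly $v(0,\cdot)=\Phi$. Let a smooth function $\chi$ touch $v$ from above at $(t,x)$, with $t>0$. Suppose that
$$\partial_t\chi-\mathcal L\chi-f^w(\cdot,\cdot,v,\nabla\chi\,\sigma)>0\quad\text{at }(t,x).$$
On a small cylinder $[t-r,t]\times\overline B(x,r)$, this expression is at least some $c>0$, and $\chi\ge v$.

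Drop the superscripts. As $s$ decreases from $t$, let $\tau<t$ be the first time at which $s=t-r$ or $|X_s-x|=r$. Put $\zeta_s=(\nabla\chi\,\sigma)(s,X_s)-z_s$. Itô's formula and $y_s=v(s,X_s)$ give
$$0\ge(\chi-v)(t,x)-(\chi-v)(\tau,X_\tau)\ge c(t-\tau)-\Big(L\int_\tau^t|\zeta_s|\,ds+\int_\tau^t\zeta_s\downarrow dW_s\Big).$$
Apply Girsanov's theorem with the bounded drift $L\zeta/|\zeta|$, taken to be $0$ where $\zeta=0$. The last bracket then has mean zero under an equivalent probability with square-integrable density. This contradicts $\tau<t$. So $v$ is a subsolution, and the supersolution property is symmetric.

*Proof of (b).* By Theorem A and (7), a version of $Y_t^{t,x}$ is
$$\boxed{\,u(t,x):=U_t\big[v(\ell;t,x)\big]=\varepsilon_t\;v\big(\ell-R(\cdot,t);\,t,x\big).}\tag{12}$$
It is continuous in $(t,x)$ for every $\omega'$, because $\varepsilon$, $v$ and $t\mapsto R(\cdot,t)\in C[0,T]$ are continuous. The bound on $v$ gives $|u(t,x)|\le Ce^{2I}(1+|x|)$. Finally, $U_t^{-1}u(t,x)=v(\ell;t,x)$ identically, so $u$ is a stochastic viscosity solution by (a).

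*Proof of (c).* Let $\tilde v(t,x)=U_t^{-1}\tilde u(t,x)$. By (7), for each $(t,x)$,
$$|\tilde v(t,x)|\le C'e^{(k+1)I}(1+|x|^k)\quad\text{a.s.}$$
By continuity, this holds almost surely for all $(t,x)$ at once. Part (a) gives $\tilde v=v(\ell;\cdot,\cdot)$ almost surely. Applying $U_t$ gives $\tilde u(t,x)=u(t,x)$ almost surely for each $(t,x)$. Both fields are continuous, so they are indistinguishable. ∎

**Remark (the exponent 2 is sharp).** Remark 4.19 of [JL] asserts that $u$ itself satisfies $|u|\le Ce^{I}(1+|x|)$ with a deterministic $C$. This fails in general, which is why (c) is stated for a larger class.

Take $\gamma=1$, $f=1$ and $\Phi=0$. Then (12) gives
$$u(T,x)=\int_0^T\exp\big(B_T-B_s-\tfrac12(T-s)^{2H}\big)\,ds.$$
Choose a continuous $q$ with $|q|\le1$, $q(0)=0$, $q(T)=1$, and $q=-1$ on $[T/3,2T/3]$. The law of $B$ has full support among the continuous paths starting at $0$. So for each $n$, the event $\|B-nq\|_\infty<1$ has positive probability. On it, $I\le n+1$ and $u(T,x)\ge ce^{2n}$, with $c>0$ independent of $n$.
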